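# Sharp forms of Vince's conjecture on the average order of connected induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma recently proved Vince's conjecture that, in a connected graph of order $n$ and minimum degree at least 3, the connected induced subgraphs have average order at least $n/2$. We determine the best constant that can replace $1/2$ for every maximum degree, which gives a gain linear in $n$. We also prove in full the conjecture of Chen and Ma on the exact minimum for given order and minimum degree. The proofs rest on a counting identity that compares the excess over $n/2$ with an edge boundary in the hypercube.

## 1. Introduction

Throughout, $G$ is a finite simple connected graph with vertex set $V$, order $n$, minimum degree $\delta$ and maximum degree $\Delta$. A *connected set* is a nonempty vertex set inducing a connected subgraph. Let $N$ be the number of connected sets and $S$ the sum of their sizes. Put
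$$A(G)=S/N,\qquad D(G)=A(G)/n,\qquad F=2S-nN,$$
so that $A(G)=n/2+F/(2N)$. Let $G_b$ consist of two disjoint copies of $K_4$ joined by an edge. It has $N=94$, $S=384$ and $F=16$.

### Previous results

Vince [7] and Haslegrave [4] proved that $A(G)\ge(n+2)/3$. Vince [6] conjectured that $A(G)\ge n/2$ when $\delta\ge3$. Haslegrave [5] showed that $D(G)\to1/2$ when $\delta\to\infty$.

The strongest lower bounds I know of are those of Chen and Ma [1], who settled Vince's conjecture. They proved the following.

- If $\delta\ge3$ or $G$ is 2-connected, then $F\ge n$. Hence $D(G)\ge D(K_n)=2^{n-1}/(2^n-1)$.
- If $\delta\ge3$ and $G$ has a cut vertex, then $F\ge2n$ and $A(G)\ge n/2+4/47$. If in addition there is no cut edge, $4/47$ can be replaced by $7/78$.
- Let $H_{n,k}=K_k\vee(K_1\cup K_{n-k-1})$, which is $K_{n-1}$ with an added vertex of degree $k$. If $\delta=k\ge3$, then $A(G)\ge A(H_{n,k})$ in three cases: $G$ has a cut vertex; $G$ is a join of two graphs of order at least 2; or $3n\le4(k+1)$.

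They conjectured that $H_{n,k}$ is the unique minimizer for all $n>k\ge3$.

### New results

The first theorem replaces the constant $1/2$ by the optimal constant for each maximum degree.

**Theorem 1.** If $\delta\ge3$, then
$$
D(G)\ \ge\
\begin{cases}
29/55 & \text{if }\Delta=3,\\
24/47 & \text{if }\Delta=4,\\
2^{\Delta}/(2^{\Delta+1}-1) & \text{if }\Delta\ge5.
\end{cases}
$$
Equality holds exactly for $K_{3,3}$, $G_b$ and $K_{\Delta+1}$, respectively.

For bounded degree, the excess $A(G)-n/2$ is therefore linear in $n$. The excess guaranteed by [1] is bounded.

The second theorem proves the Chen–Ma conjecture.

**Theorem 2.** If $\delta=k\ge3$, then
$$F\ \ge\ 2+\frac{k-1}{2^{k+1}-1}\,N .$$
Consequently
$$A(G)\ \ge\ A(H_{n,k})=\frac n2+\frac{2+(k-1)2^{n-k-1}}{2(2^n-2^{n-k-1})},$$
with equality if and only if $G\cong H_{n,k}$.

The third theorem determines $F$ up to a constant factor. Let $B$ be the number of edges of the hypercube $2^V$ with exactly one end a connected set.

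**Theorem 3.** If $\delta\ge3$, then $B/14\le F\le B$, with equality on the left only for $G_b$. Consequently
$$A(G)\ \ge\ \frac n2+\frac1{28}\log_2\frac{2^n}{N}.$$
Along any sequence of graphs with $\delta\ge3$, we have $D(G)\to1/2$ if and only if $N^{1/n}\to2$.

The "if" part of the last sentence is due to Haslegrave [5]. Our last result needs no degree condition.

**Theorem 4.** Every connected graph satisfies $F\ge n-\binom n3$, and hence $D(G)\ge\frac12-\frac{n^2}{12N}$. In particular, $D(G)\ge1/2-o(1)$ whenever $G$ has a spanning tree with $2\log_2n+\omega(1)$ leaves. This fails with $2\log_2n-\omega(1)$ leaves.

### Tools

We use the edge-isoperimetric inequality for the cube [2, 3]:

> **(Iso)** If $\mathcal A$ is a nonempty set of vertices of the $d$-dimensional cube, then at least $|\mathcal A|\log_2(2^d/|\mathcal A|)$ edges have exactly one end in $\mathcal A$.

Identity (2) below is the Margulis–Russo formula at $p=1/2$ for the event of being connected. A related double count appears in [1, Lemma 4.4]. The shortest-path counts of Section 3 refine those in [4] and [1, Lemma 3.3]. No result of [1] is assumed.

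## 2. A counting identity

Write $\Gamma(x)$ for the neighbourhood of $x$ and $d(x)$ for its degree. For $X\subseteq V$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$, and put $\overline X=X\cup\partial X$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

- A *cut pair* $(W,y)$ is a connected set $W$ with a vertex $y\in W$ such that $G[W-y]$ has at least two components. Their vertex sets are the *parts* of the pair.
- A *far pair* $(Z,x)$ is a connected set $Z$ with a vertex $x\notin\overline Z$.

Let $C$ and $P$ be the numbers of cut pairs and far pairs. Let $C_x$ and $P_x$ count those with second entry $x$. Let $C^*$ count the cut pairs with at least three parts, and let $N_x$ count the connected sets containing $x$.

Deleting $x$ leaves a connected set for exactly $N_x-1-C_x$ of the connected sets containing $x$. The resulting sets are exactly the connected sets $Z$ with $x\in\partial Z$, of which there are $N-N_x-P_x$. Thus
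$$2N_x-N=1+C_x-P_x. \tag{1}$$
Summing over $x$ gives
$$F=n+C-P. \tag{2}$$

A *region pair* $(Z,K)$ consists of a connected set $Z$ and the vertex set $K$ of a component of $G-\overline Z$. We then call $K$ a *region*. Note that $\varnothing\ne\partial K\subseteq\partial Z$. In particular, each vertex of $\partial K$ has at most $\Delta-1$ neighbours in $K$.

For any connected set $K\neq V$, a *link* of $K$ is a pair $(U,y)$ with $U\subseteq K$ connected and $y\in\partial U\setminus K$. Let $\sigma(K)$ be the number of links.

A region pair $(Z,K)$ and a link $(U,y)$ of $K$ give a cut pair $(Z\cup U+y,\,y)$ with exactly two parts, $Z$ and $U$. Conversely, a cut pair with two parts arises exactly twice in this way, once for each choice of the part $Z$. Summing over region pairs,
$$\sum_{(Z,K)}\sigma(K)=2(C-C^*),\qquad \sum_{(Z,K)}|K|=P. \tag{3}$$
Together with (2), this gives
$$F=n+C^*+\frac12\sum_{(Z,K)}\bigl(\sigma(K)-2|K|\bigr). \tag{4}$$

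## 3. Counting links

For a connected set $K\ne V$, we write $h=|K|$ and $q=|\partial K|$. We write $e$ for the number of edges inside $K$ and $m$ for the number of edges leaving $K$.

We use the following construction twice. In a connected graph with root $r$, let $f=xx'$ be an edge not containing $r$, with $\operatorname{dist}(r,x)\le\operatorname{dist}(r,x')$. Let $\Pi(f)$ consist of $x'$ and the vertices of a fixed shortest $r$–$x$ path. This set is connected. It determines $f$, because $x$ and $x'$ are strictly farther from $r$ than all its other vertices.

**Lemma 5.** The set $K$ has $m+qe$ distinct *basic links*:

- the link $(\{x\},y)$, for each edge $xy$ leaving $K$;
- a link $(U,y)$ with $|U|\ge2$, for each $y\in\partial K$ and each edge $f$ inside $K$.

In the second case $U$ contains exactly one neighbour of $y$, unless both ends of $f$ are adjacent to $y$, in which case $U=f$. In particular,
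$$\sigma(K)\ge m+2e=\sum_{x\in K}d(x)\qquad\text{if }q\ge2.$$

*Proof.* Take $U=\Pi(f)-y$, working in $G[K+y]$ with root $y$. ∎

A *balloon* is a set that induces $K_4$ and is joined to the rest of $G$ by exactly one edge. The end of that edge in the balloon is its *knot*. A balloon has $\sigma=8$. Distinct balloons are disjoint, since otherwise at least three edges would leave one of them.

**Lemma 6.** Let $\delta\ge3$, and let $K\ne V$ be a connected set that is not a balloon. Then $\sigma(K)\ge3h-2$ and $\sigma(K)\ge\frac73h$.

*Proof.* By Lemma 5 we may assume $\partial K=\{y\}$. Then $h\ge3$, so the first bound implies the second. If $h=3$, then $K+y$ induces $K_4$ and $\sigma(K)=7$. Assume $h\ge4$.

Fix $r\in K\cap\Gamma(y)$. Let $V_i$ be the set of vertices at distance $i$ from $r$ in $G[K]$. Put $j=|V_1|\ge2$ and $M=K\setminus(V_0\cup V_1)$. We count some connected subsets of $K$ containing $r$ according to their trace on $M$.

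(a) The empty trace gives $2^j$ sets.

(b) If $x\in V_2$ has $i$ neighbours in $V_1$, the trace $\{x\}$ gives $2^j-2^{j-i}\ge i+1$ sets.

(c) For each edge $f$ inside $M$, form $\Pi(f)$ in $G[K]$ with root $r$. The trace $\Pi(f)\cap M$ gives at least $2^{j-1}\ge2$ sets.

These traces are distinct. So the number of connected subsets of $K$ containing $r$ is at least
$$2^j+|V_2|+\sum_{x\in M}|\Gamma(x)\cap K|. \tag{5}$$
Adding the singletons in $M\cap\Gamma(y)$ and using $\delta\ge3$ gives
$$\sigma(K)\ \ge\ 2^j+|V_2|+3(h-1-j)=3h-2+\bigl(2^j-3j-1+|V_2|\bigr).$$
This suffices if $j\ge4$. If $j=3$, two further sets suffice. If $j=2$, then $3-|V_2|\le2$ further sets suffice.

Suppose $y$ has another neighbour $r'\in K$. If $r'\in V_1$, take $\{r'\}$ and an edge of $G[K]-r$ at $r'$. If $r'\in M$, take two edges of $G[K]$ at $r'$. None of these sets has been counted.

We may therefore assume that every vertex of $K-r$ has at least three neighbours in $K$. If $j=3$, then $V_2\neq\varnothing$ because $K$ is not a balloon. In this case (b) gives at least $i+3$ sets, two more than were counted.

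Finally let $j=2$. Both vertices of $V_1$ have neighbours in $V_2$. There are two cases.

- Every vertex of $V_2$ is adjacent to both vertices of $V_1$. Then each edge inside $M$ gives three sets in (c) instead of two. There is at least one such edge. If $|V_2|=1$, then $V_3\ne\varnothing$, so there are at least three.
- Some vertex of $V_2$ has only one neighbour in $V_1$. Then $|V_2|\ge2$ and $|M|\ge3$. If $|V_2|=2$, then $V_3\ne\varnothing$. The set $K$ itself has not been counted, since a set $\Pi(f)$ meeting $V_3$ has only one vertex in $V_2$. ∎

Identity (4) and Lemmas 5 and 6 already reprove the bound $F\ge n$ of [1], both for 2-connected graphs and for $\delta\ge3$. To go further we must compensate for balloons.

**Lemma 7.** Let $\delta\ge3$ and $G\not\cong G_b$.

(i) For a balloon $K$, the complement $K^c=V\setminus K$ is a region and is not a balloon. There are at most $\sigma(K^c)-1$ region pairs of the form $(Z,K)$.

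(ii) Let $\psi$ be a function on regions that equals $-c\le0$ on balloons and is nonnegative otherwise. Then
$$\sum_{(Z,K)}\psi(K)\ \ge\sum_{K\text{ balloon}}\Bigl(7\psi(K^c)-c\bigl(\sigma(K^c)-1\bigr)\Bigr).$$

*Proof.* Let $ry$ be the edge leaving $K$, where $r$ is the knot. For each of the seven nonempty sets $Z\subseteq K-r$, the pair $(Z,K^c)$ is a region pair. If $K^c$ were a balloon, $G$ would be $G_b$.

The number $\sigma(K^c)$ counts the connected subsets of $K^c$ containing $y$. If $(Z,K)$ is a region pair, then $Z+y$ is such a subset, and it is not $\{y\}$. This proves (i). Part (ii) follows because distinct balloons have distinct complements. ∎

## 4. The cube at a vertex

For a vertex $x$ and a nonempty set $T\subseteq V\setminus\overline{\{x\}}$, define
$$\mathcal U(x,T)=\{Y\subseteq\Gamma(x): T\cup Y+x\text{ is connected}\}.$$
This family is closed under taking supersets and does not contain $\varnothing$. Let $u(x,T)$ be its size. Then
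$$N_x=2^{d(x)}+\sum_{T\neq\varnothing}u(x,T). \tag{6}$$

The *boundary edges* of $\mathcal U(x,T)$ in the cube $2^{\Gamma(x)}$ are the pairs $(Y,y)$ with $y\in Y\in\mathcal U(x,T)$ and $Y-y\notin\mathcal U(x,T)$. Let $b(x,T)$ be their number. For fixed $x$, the map
$$(T,Y,y)\longmapsto(T\cup Y+x,\ y) \tag{7}$$
is a bijection from all these boundary edges onto the cut pairs $(W,y)$ with $x\in W\cap\Gamma(y)$.

## 5. Proof of Theorem 1

### 5.1 A weighted inequality

Put $g(t)=(2^t-1)/t$, which is increasing for $t>0$. For a vertex $x$ of a region $K$, put $t_x=|\Gamma(x)\setminus K|$. Given $\Lambda\ge2^\Delta$, put $\gamma=2/\Lambda$. Define the weight of a link and the value of a region by
$$w(U,y)=1-\gamma\sum_{x\in U\cap\Gamma(y)}g(t_x),\qquad \psi(K)=\sum_{\text{links of }K}w(U,y)-2|K|.$$

**Lemma 8.** We have
$$\Lambda F-S\ \ge\ \sum_{x\in V}\bigl(\Lambda-2^{d(x)}\bigr)+\frac\Lambda2\sum_{(Z,K)}\psi(K).$$

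*Proof.* By (6), $S=\sum_x2^{d(x)}+\sum_{x,T}u(x,T)$. Distribute each nonzero term $u=u(x,T)$ equally among the $b=b(x,T)$ cut pairs given by (7). A cut pair $(W,y)$ then receives one charge $u/b$ from each $x\in W\cap\Gamma(y)$.

To bound this charge, let $Z$ be a part of $(W,y)$ not containing $x$, and put $t=|\Gamma(x)\cap\partial Z|$. The set $Z$ is a component of $G[T]$. Hence every member of $\mathcal U(x,T)$ meets $\Gamma(x)\cap\partial Z$.

The complement of $\mathcal U(x,T)$ therefore has size $2^{d(x)-s}$ for some real $s$ with $0<s\le t$. Applying (Iso) to the complement gives $b\ge s2^{d(x)-s}$. Since $u=2^{d(x)-s}(2^s-1)$, we get
$$u/b\le g(s)\le g(t).$$

So a cut pair with at least three parts receives at most $\Delta g(\Delta)<\Lambda$ in total. If the pair has two parts $Z$ and $U$, where $x\in U\subseteq K$ and $(Z,K)$ is a region pair, then $t=t_x$. Hence
$$S\le\sum_x2^{d(x)}+\Lambda C^*+\sum_{(Z,K)}\ \sum_{(U,y)}\ \sum_{x\in U\cap\Gamma(y)}g(t_x),$$
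where $(U,y)$ runs over the links of $K$. Subtract this from $\Lambda$ times (4). ∎

The inequality $\Lambda F\ge S$ is equivalent to $D(G)\ge\Lambda/(2\Lambda-1)$. We must prove it with $\Lambda=29/3$ for $\Delta=3$, with $\Lambda=24$ for $\Delta=4$, and with $\Lambda=2^\Delta$ for $\Delta\ge5$.

The three graphs in Theorem 1 give equality. For $K_{3,3}$ this follows from $N=55$ and $S=174$.

### 5.2 The case $\Delta\ge4$

Assume $G\not\cong G_b$. Our choice of $\Lambda$ gives
$$\gamma\le\tfrac1{12},\qquad(\Delta-1)\gamma\le\tfrac14 .$$
We first show that $\psi(K)\ge0$ for every region $K$ that is not a balloon.

**Case 1: $K=\{x\}$.** Here $\psi(K)=d(x)-2-\gamma(2^{d(x)}-1)$. For $d(x)=3$ this is at least $5/12$. For $d(x)\ge4$ it is positive, since $\gamma(2^\Delta-1)<2$.

**Case 2: $h\ge2$ and $q\ge2$.** Put $\beta=\gamma\,g(\min(q,\Delta-1))$. Each neighbour of $y$ in $U$ lowers $w(U,y)$ by at most $\beta$. Since
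$$(\Delta-1)\beta\le\gamma(2^{\Delta-1}-1)<1,$$
all links have positive weight.

This inequality also gives $\beta\le1/4$ for $\Delta\ge5$. For $\Delta=4$ we have $\beta\le7/36<1/4$. If $q=2$, then $\beta\le1/8$. In all cases $q(1-2\beta)\ge3/2$. Keeping only the basic links,
$$\psi(K)\ge(1-\beta)m+q(1-2\beta)e-2h\ge\tfrac34(m+2e)-2h\ge h/4>0 .$$

**Case 3: $\partial K=\{y\}$.** Now $w(U,y)=1-\gamma|U\cap\Gamma(y)|$ and $m\le\Delta-1$, so $m\gamma\le1/4$. If $h=3$, then $\psi(K)=7-12\gamma-6\ge0$.

Let $h\ge4$. Every link has weight at least $1-m\gamma$, and the $m$ singleton links have weight $1-\gamma$. By Lemma 6,
$$
\begin{aligned}
\psi(K)&\ge(1-m\gamma)(3h-2)+m(m-1)\gamma-2h\\
&=(h-4)(1-3m\gamma)+2-m(11-m)\gamma .
\end{aligned}
$$
For $m\le2$ we have $m(11-m)\gamma\le18/12$. For $m\ge3$ we have $m(11-m)\gamma\le8m\gamma\le2$. Hence $\psi(K)\ge(h-4)/4\ge0$.

**Balloons.** A balloon $K$ has $\psi(K)=-8\gamma\ge-2/3$. Write $\sigma=\sigma(K^c)$. Since $G\not\cong G_b$, we have $|K^c|\ge5$, so $\sigma\ge13$ by Lemma 6. Each link of $K^c$ has weight $1-\gamma$, and $|K^c|\le(\sigma+2)/3$. Therefore
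$$7\psi(K^c)-\tfrac23(\sigma-1)\ \ge\ 7\Bigl(\tfrac{11}{12}\sigma-\tfrac23(\sigma+2)\Bigr)-\tfrac23(\sigma-1)=\tfrac{13}{12}(\sigma-8)>0 .$$
Lemma 7 gives $\sum_{(Z,K)}\psi(K)\ge0$, and Lemma 8 gives $\Lambda F\ge S$.

**Equality.** Equality forces $2^{d(x)}=\Lambda$ for all $x$, so $G$ is $\Delta$-regular with $\Delta\ge5$. Then there are no balloons, and $h\ge5$ in Case 3, so every region has $\psi>0$. Thus there are no regions, and $G=K_{\Delta+1}$.

### 5.3 The case $\Delta=3$

Let $G\not\cong K_{3,3}$ be cubic. It has no balloons. Take $\Lambda=29/3$, multiply all weights by 29, and put $\tau=29\psi$.

A link $(U,y)$ now has weight 29 minus a cost for each $x\in U\cap\Gamma(y)$. The cost is 6, 9 or 14 according as $t_x$ is 1, 2 or 3. The value $\tau(K)$ is the total weight of the links minus $58h$. By Lemma 8 it suffices to show
$$10n+\sum_{(Z,K)}\tau(K)>0. \tag{8}$$

Two kinds of region have negative value:

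- *type I*, a single vertex, with $\tau=3\cdot15-58=-13$;
- *type II*, with $h=q=2$, which has $\tau=2(20+20+11)-116=-14$.

Call a connected set $U\subseteq K$ *full* if $\partial K\subseteq\partial U$. Let $\phi(K)$ be the number of full sets.

**Claim.** Every other region satisfies $\tau\ge0$. Moreover, $\tau\ge13\phi$ if $q=3$, and $\tau\ge\frac{14}3\phi$ if $q=m=2$.

*Proof.* We have $h\ge2$ and $3h=2e+m$. Each $y\in\partial K$ has one or two neighbours in $K$, and exactly $m-q$ of these vertices have two. A link $(U,y)$ has weight at least 20 if $U$ contains one neighbour of $y$, and at least 11 otherwise. For each $y$, at most one basic link is of the latter kind. Keeping only the basic links gives
$$\tau\ge20(m+qe)-9(m-q)-58h=\tfrac23m+\bigl(20q-\tfrac{116}3\bigr)e-9(m-q). \tag{9}$$

*Suppose $q\ge4$.* Since $m-q\le q\le qe$, the right side of (9) is at least $(11q-\frac{116}3)e>0$.

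*Suppose $q=3$.* No singleton is full. Lower the weight of every link with $|U|\ge2$ by $13/3$. This removes at least $13\phi$ in total and leaves all weights positive. As in (9),
$$\tau-13\phi\ge\tfrac23m+\tfrac{25}3e-9(m-3)=\tfrac{25}3(e-m+3)+2 .$$
This is positive, because $e\ge h-1$ gives $m=3h-2e\le e+3$.

*Suppose $q=2$.* Then $h\ge3$, and there are $3h$ basic links. If $y$ has two adjacent neighbours $x,x'$ in $K$, then one of them has a second neighbour in $K$ and so costs only 6. The links of $y$ with $\{x\}$, $\{x'\}$ and $\{x,x'\}$ then have total weight at least $87-2(6+9)=57$. All other basic links have weight at least 20. Hence $\tau\ge60h-2\cdot3-58h\ge0$.

If also $m=2$, lower every weight by $7/3$, which removes at least $\frac{14}3\phi$. There are two possibilities.

- The two edges leaving $K$ start at different vertices. Then every link originally had weight 23, so $\tau-\frac{14}3\phi\ge\frac{62}3\cdot3h-58h>0$.
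- They start at the same vertex $x$. Then every link originally had weight 20. The set $K-x$ is connected with boundary $\{x\}$, so $h\ge4$. Lemma 6 gives $\sigma(K)=2(1+\sigma(K-x))\ge6h-8\ge4h$. Hence $\tau-\frac{14}3\phi\ge\frac{53}3\cdot4h-58h>0$.

*Suppose $\partial K=\{y\}$.* Then $h\ge3$ and $h\equiv m\pmod2$. If $m=1$, then $h\ge5$, and Lemma 6 gives $\tau\ge23(3h-2)-58h=11h-46>0$.

Let $m=2$, and let $\sigma_i$ count the links containing exactly $i$ neighbours of $y$. Then $\tau=23\sigma_1+17\sigma_2-58h$. If $h=4$, then $G[K]$ is $K_4$ minus an edge, so $\sigma_1=8$, $\sigma_2=3$ and $\tau=3$.

If $h\ge6$, then (5) shows that each neighbour of $y$ in $K$ lies in at least $4+1+3(h-3)-1=3h-5$ connected subsets of $K$. So $\sigma_1+2\sigma_2\ge2(3h-5)$. The basic links give $\sigma_1\ge m+e-1=3h/2$. Hence
$$\tau=\tfrac{17}2(\sigma_1+2\sigma_2)+\tfrac{29}2\sigma_1-58h\ge\tfrac{59}4h-85>0. \qquad∎$$

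We now pay for the negative terms in (8).

**Type II.** Let $(Z,X)$ be a region pair with $X$ of type II. Then $Z$ is a full subset of a component $K$ of $G-\overline X$ with $\partial K=\partial X$. This $K$ has $q=m=2$.

There are three region pairs $(Z',K)$ with $\varnothing\ne Z'\subseteq X$. Together they contribute at least $14\phi(K)$, which pays for all pairs $(Z,X)$ with $Z\subseteq K$. Each pair $(Z',K)$ is used for only one $X$, since $X=\overline{Z'}\setminus\partial K$.

**Type I.** Let $(Z,\{x\})$ be a region pair. Then $Z$ is a full subset of a component $K$ of $G-\overline{\{x\}}$ with $\partial K=\Gamma(x)$. If $|K|\ge2$, the region pair $(\{x\},K)$ contributes at least $13\phi(K)$, which pays for all such $Z\subseteq K$. This pair has $q=3$, so it was not used for type II.

The only unpaid pairs are $(\{x'\},\{x\})$ where $x,x'$ are *twins*, meaning distinct vertices with the same neighbourhood. Let $a$ be the number of unordered twin pairs. The left side of (8) is at least $10n-26a$.

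Three mutual twins would force $G\cong K_{3,3}$, so the twin pairs are disjoint. For a twin pair $\{x,x'\}$, the three-element set $\Gamma(x)$ is closed under taking twins. It therefore contains a vertex with no twin. That vertex has degree 3, so it is not a common neighbour of any other twin pair. Hence $3a\le n$ and $10n-26a>0$. This proves (8) and Theorem 1. ∎

## 6. Proof of Theorem 2

Put $\eta=(k-1)/(2^{k+1}-1)$, so that $\eta\le2/15$. Fix a vertex $v$ of degree $k$, and put $R=V\setminus\overline{\{v\}}$. We first prove $F\ge2+\eta N$.

### 6.1 $G$ is 2-connected

Every region has $q\ge2$, so $\sigma(K)\ge k|K|$ by Lemma 5. Let $J$ be the number of cut pairs having $\{v\}$ as a part.

The region pairs with $Z=\{v\}$ contribute $|R|=n-k-1$ to $P$. Summing over the other region pairs as in (3) gives $k(P-|R|)\le2C-J$. Indeed, each cut pair is counted at most twice, and at most once if $\{v\}$ is a part. By (2),
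$$F\ \ge\ k+1+\Bigl(1-\frac2k\Bigr)C+\frac Jk. \tag{10}$$

Let $\mathcal T$ be the family of nonempty $T\subseteq R$ with $u(v,T)>0$. For $T\in\mathcal T$, write $u=u(v,T)$ and $b=b(v,T)$, and let $j$ be the number of singletons in $\mathcal U(v,T)$. We claim
$$\Bigl(1-\frac2k\Bigr)b+\frac jk\ \ge\ \eta(2u+1). \tag{11}$$

Since $u\le2^k-1$, the right side is at most $k-1$. If $u=2^k-1$, then $b=j=k$ and equality holds. If $u=1$, then $b=k$, and $k-2\ge3\eta$.

Otherwise, apply (Iso) to the smaller of $\mathcal U(v,T)$ and its complement. The function $s\log_2(2^k/s)$ is concave on $[2,2^{k-1}]$, so
$$b\ge\min(2k-2,\,2^{k-1})=2k-2 .$$
For $k\ge4$, the left side of (11) is then at least $k-1$. For $k=3$, we have $b\ge4$ and $j\ge u-4$. So $5(b+j)\ge5\max(4,u)\ge4u+2$, which is (11).

Let $z$ be the number of connected sets $T\subseteq R$ that are not in $\mathcal T$. Then $P_v\le|\mathcal T|+z$. By (1) and (6),
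$$N\le2N_v-1+P_v\le2^{k+1}-1+\sum_{T\in\mathcal T}(2u+1)+z. \tag{12}$$

If $T$ is counted by $z$, then $\partial T\subseteq R$. Add to $T$ a shortest path from $v$ to $\partial T$, ending at $y$, say. This gives a cut pair with $y\in R$ whose only part avoiding $v$ is $T$. These $z$ cut pairs are distinct, and they differ from those given by (7) with $x=v$. Hence $C\ge\sum_{\mathcal T}b+z$.

Each singleton $\{y\}\in\mathcal U(v,T)$ gives a cut pair $(T+y+v,\,y)$ with $\{v\}$ as a part, so $J\ge\sum_{\mathcal T}j$. Since $1-2/k\ge\eta$, inequalities (10)–(12) give
$$F\ge k+1+\eta\bigl(N-(2^{k+1}-1)\bigr)=2+\eta N .$$

### 6.2 $G$ has a cut vertex

We prove $F>2+\frac2{15}N$. This holds for $G_b$, so assume $G\not\cong G_b$.

If $G$ has a balloon $K_0$, let $r$ be its knot. Otherwise let $r$ be any cut vertex. In both cases, no component of $G-r$ is a balloon. Split the components of $G-r$ into two nonempty groups. In the balloon case the components are $K_0-r$ and $K_0^c$, and we take $K_0^c$ as the second group.

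Let $h_i$ and $s_i$ be the sums of $|K|$ and $\sigma(K)$ over group $i$. Then $n=h_1+h_2+1$. Lemma 6 gives $s_i\ge7$ and $h_i\le\frac37s_i$. Since $N_r=1+s_1+s_2+C_r$, identity (1) gives
$$N=1+2(s_1+s_2)+C_r+P_r. \tag{13}$$

All terms of (4) are nonnegative. We use two disjoint collections of them.

*The term $C^*$ and the region pairs with $r\in\partial K$.* Such a $K$ is not a balloon, since it would then be a component of $G-r$. Spread the term $\frac12\sigma(K)-|K|$ equally over the links of $K$. Each link receives $\frac12-|K|/\sigma(K)\ge\frac1{14}$, which we pass to the corresponding cut pair.

Every cut pair $(W,r)$ with two parts thus receives at least $\frac17>\frac2{15}$. Those with more parts receive 1 from $C^*$. There are $s_1s_2$ cut pairs $(W,r)$ with two parts, one in each group. Together they receive
$$\sum_{K_1,K_2}\sigma(K_1)\sigma(K_2)\Bigl(1-\frac{|K_1|}{\sigma(K_1)}-\frac{|K_2|}{\sigma(K_2)}\Bigr)=s_1s_2-h_1s_2-h_2s_1,$$
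where $K_i$ runs over group $i$.

*The region pairs with $r\in K$.* There are $P_r$ of these. Each contributes at least $\frac12$ unless $K$ is a balloon. In that case $K=K_0$, and by Lemma 7(i) this happens fewer than $s_2$ times.

Therefore
$$F\ge n+(s_1s_2-h_1s_2-h_2s_1)+\tfrac2{15}(C_r-s_1s_2)+\tfrac2{15}(P_r-s_2).$$
Using (13) and then $h_i\le\frac37s_i$,
$$
\begin{aligned}
F-2-\tfrac2{15}N&\ge\tfrac{13}{15}s_1s_2-h_1(s_2-1)-h_2(s_1-1)-\tfrac4{15}s_1-\tfrac6{15}s_2-\tfrac{17}{15}\\
&\ge\frac{s_1s_2+17s_1+3s_2-119}{105}>0 .
\end{aligned}
$$

### 6.3 The extremal graph

We have shown $F\ge2+\eta N$ in both cases. The empty set and the sets $T+v$ with $\varnothing\ne T\subseteq R$ are not connected sets. Hence
$$N\le2^n-2^{|R|}=2^{|R|}(2^{k+1}-1),$$
and so
$$\frac FN\ \ge\ \eta+\frac2N\ \ge\ \frac{2+(k-1)2^{|R|}}{2^n-2^{|R|}}.$$
Equality forces all other sets to be connected. In particular every pair in $V-v$ is an edge, so $G\cong H_{n,k}$.

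Conversely, in $H_{n,k}$ the sets just listed are the only ones that are not connected. The sum of $2|X|-n$ over all $X\subseteq V$ is zero, so
$$F(H_{n,k})=n+\sum_{\varnothing\ne T\subseteq R}(n-2-2|T|)=2+(k-1)2^{|R|}.$$
Thus equality holds for $H_{n,k}$. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Adding or deleting one vertex takes a connected set out of the family in exactly three ways: deleting its only vertex, deleting a cut vertex, or adding a vertex with no neighbour in it. Hence $B=n+C+P$, and (2) gives $F\le B$.

For $G_b$ we have $P=6\cdot15+2\cdot7=104$, so $B=F+2P=224=14F$.

For any other $G$, apply Lemma 7 to $\psi(K)=\sigma(K)-\frac73|K|$, which equals $-\frac43$ on balloons. For a balloon $K$, put $\sigma=\sigma(K^c)\ge13$. Lemma 6 gives
$$7\psi(K^c)-\tfrac43(\sigma-1)\ \ge\ 7\cdot\frac{2\sigma-14}9-\tfrac43(\sigma-1)=\frac{2\sigma-86}9>-8 .$$
There are at most $n/4$ balloons, so (3) gives $2C-\frac73P\ge-2n$. Thus $P\le\frac67(n+C)$, which is equivalent to $F\ge B/13$.

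By (Iso), $B\ge N\log_2(2^n/N)$. This gives the bound on $A(G)$, and shows that $D(G)\to1/2$ implies $N^{1/n}\to2$.

For the converse, let $H$ be the binary entropy function. Subadditivity of entropy and concavity of $H$ give
$$\log_2N\le\sum_xH(N_x/N)\le nH(D(G)).$$
So $N^{1/n}\to2$ forces $D(G)\to1/2$. ∎

**Proof of Theorem 4.** For each ordered pair $(x,y)$, fix a shortest $x$–$y$ path, with vertex set $Q(x,y)$. For each far pair $(Z,x)$, choose $y\in\partial Z$ nearest to $x$. Map $(Z,x)$ to the cut pair $(Z\cup Q(x,y),\,y)$.

The parts of this cut pair are $Z$ and $Q(x,y)-y$, and $x$ is the vertex of the second part farthest from $y$. So each cut pair has at most two preimages.

Suppose a cut pair $(W,y)$ has two preimages, $(Z,x)$ and $(Z',x')$. Then $W=Q(x,y)\cup Q(x',y)$ and $x'\in Z$. Hence
$$\operatorname{dist}(x,y)<\operatorname{dist}(x,Z)\le\operatorname{dist}(x,x'),$$
and likewise $\operatorname{dist}(x',y)<\operatorname{dist}(x,x')$. So $\{x,x'\}$ is the unique farthest pair in the triple $\{x,x',y\}$, and the triple determines $(W,y)$. Therefore $P\le C+\binom n3$, and (2) gives $F\ge n-\binom n3$.

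If $n\ge3$ and a spanning tree has $\ell$ leaves, then every set containing all its internal vertices is connected. So $N\ge2^\ell$, an observation of Vince (see [5]). For $\ell\ge2\log_2n+\omega(1)$ this gives $n^2/N\to0$.

For sharpness, take a path on $n-\ell$ vertices and attach $\ell$ leaves, split as evenly as possible between its two ends. Suppose $2^\ell=o(n^2)$. Then all but $O(2^\ell+n2^{\ell/2})=o(n^2)$ connected sets are subpaths of the original path. Hence $D(G)\to1/3$. ∎

## 8. Remaining questions

The constants in Theorem 1 are attained by small graphs. We have not determined the best constant for fixed $\Delta$ as $n\to\infty$. We also leave open the question in [1] of the exact minimum, at each order, among graphs with a cut vertex.

## References

[1] J. Chen and H. Ma, *A proof of Vince's conjecture on the average order of connected induced subgraphs*, arXiv:2610.27553 (2026).

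[2] L. H. Harper, *Optimal assignments of numbers to vertices*, J. Soc. Indust. Appl. Math. 12 (1964), 131–135.

[3] S. Hart, *A note on the edges of the n-cube*, Discrete Math. 14 (1976), 157–163.

[4] J. Haslegrave, *The path minimises the average size of a connected induced subgraph*, Discrete Math. 345 (2022), 112799.

[5] J. Haslegrave, *The number and average size of connected sets in graphs with degree constraints*, J. Graph Theory (2022), doi:10.1002/jgt.22793; arXiv:2105.13332.

[6] A. Vince, *The average size of a connected vertex set of a graph—explicit formulas and open problems*, J. Graph Theory 97 (2021), 82–103.

[7] A. Vince, *A lower bound on the average size of a connected vertex set of a graph*, arXiv:2103.15174.
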